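\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\spa}{\operatorname{span}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}
\newcommand{\sect}[2]{\bigskip\noindent{\bf\large \S #1 #2.}\par\nobreak\medskip}

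\begin{document}

\title{The local structure of submanifolds via the vectorial Ribaucour transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Florit and Tojeiro reduced the local construction of Euclidean submanifolds with flat normal bundle to finding functions with commuting Hessians, and that of submanifolds with a parallel flat normal subbundle to finding commuting Codazzi tensors. We solve both systems. Near any point of an open dense subset, a submanifold with flat normal bundle is obtained from a product of lines, hypersurfaces and principal orbits of $s$-representations by means of one linear integral equation with free data. This is a special case of a structure theorem for arbitrary Euclidean submanifolds, in which the only further factors are singular orbits of $s$-representations and submanifolds with transitive normal holonomy. For kernels of finite rank, the construction is a vectorial Ribaucour transformation.
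\end{abstract}

Ferapontov \cite{fe} used solutions of the Lam\'e equations to parametrize the submanifolds with flat normal bundle that admit principal coordinates. Dajczer, Florit and Tojeiro \cite{dft} removed the assumption on the coordinates. Their vectorial Ribaucour transformation expresses any $n$-dimensional submanifold of $\R^{n+m}$ with flat normal bundle, locally, in terms of functions on an open subset of $\R^n$ such that
\begin{equation}\label{hess}
[\operatorname{Hess}\varphi_i,\operatorname{Hess}\varphi_j]=0,\qquad 1\le i,j\le m.
\end{equation}
Another approach to this result was given in \cite{bhl}. More generally, in \cite{dft} any submanifold with a parallel flat normal subbundle of rank $m$ is built from a submanifold of lower codimension with $m$ Codazzi tensors that commute with each other and with the shape operators.

In both results the data are subject to a nonlinear system of partial differential equations, which is overdetermined in general. The aim of this paper is to replace them by free data.

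Recall that $g\colon M\to\R^N$ is a \emph{Combescure transform} of an immersion $f\colon M\to\R^N$ if $dg=f_*\Phi_g$ with $\Phi_g$ symmetric. Locally, the $\Phi_g$ are exactly the Codazzi tensors that commute with the shape operators. Two transforms \emph{commute} if their tensors do. The map $f$, its parallel normal fields and the constants span the finite-dimensional space $\Tr(f)$ of \emph{trivial} transforms.

Our construction starts from an extrinsic product
$$
h=h_1\times\cdots\times h_r\colon M=M_1\times\cdots\times M_r\to\R^{N_1}\times\cdots\times\R^{N_r}\subset\R^N
$$
with $h(o)=0$. Call $h_a$ a \emph{line} if $\dim M_a=N_a=1$. Set $W_a=C^\infty(M_a)$ for a line and $W_a=\Tr(h_a)$ otherwise. Let $W_o$ be the space of maps $(u_1(x_1),\dots,u_r(x_r))$, $u_a\in W_a$, that vanish at $o$. Choose smooth $N\times N$ matrix functions $Z(s)$ and $K(s,t)=-K(t,s)^\top$ of $s,t\in M$ such that the columns of $Z$ and of each $K(\cdot,t)$ belong to $W_o$. For $g\in W_o$ and $x$ near $o$, let $u_x\in W_o$ solve the linear equation
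\begin{equation}\label{int}
u_x(s)+\int_o^x\Big(Z(s)+\tfrac12Z(s)Z(t)^\top+K(s,t)\Big)\,du_x(t)=g(s),
\end{equation}
and define
\begin{equation}\label{tilde}
\tilde g(x)=u_x(x)+\int_o^xZ(t)^\top du_x(t).
\end{equation}
The integrals do not depend on the path, and $u_x$ is given by a Neumann series. Orbits are understood below up to a translation.

\begin{theorem}\label{flat}
Assume that each $h_a$ is a line, a hypersurface, or an open part of a principal orbit of an irreducible $s$-representation of rank at least three. Then $\tilde h$ is, near $o$, an immersion with flat normal bundle.

Conversely, let $f\colon M^n\to\R^{n+m}$ be an immersion with flat normal bundle. Then $f-f(o)$ is obtained in this way near any point $o$ of an open dense subset, with $\R^{n+m}$ regarded as a subspace of some $\R^N$.
\end{theorem}

The restriction to an open dense subset cannot be dropped, even for real analytic surfaces (Remark \ref{sharp}). Theorem \ref{flat} is a special case of the following result, which makes no assumption on the normal bundle.

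\begin{theorem}\label{main}
For arbitrary factors $h_a$, the map $\tilde h$ is an immersion near $o$, there is a parallel isometry between the normal bundles of $h$ and $\tilde h$, and the maps $\tilde g$ are commuting Combescure transforms of $\tilde h$.

Conversely, let $f\colon M^n\to\R^{n+p}$ be any immersion and let $g_1,\dots,g_m$, $m\geq0$, be commuting Combescure transforms of $f$. Then near any point $o$ of an open dense subset we have, in some $\R^N\supset\R^{n+p}$,
$$
f=f(o)+\tilde h,\qquad g_i=g_i(o)+\tilde v_i,\quad v_i\in W_o,
$$
where each factor of $h$ is one of the following:
\begin{itemize}
\item[$(i)$] a line;
\item[$(ii)$] a hypersurface, or a submanifold whose normal holonomy group is transitive on the unit sphere of the normal space;
\item[$(iii)$] an open part of an orbit of an irreducible $s$-representation of rank at least three.
\end{itemize}
If at most one factor is a line, then $K$ can be taken of finite rank, and $f$ is congruent to a vectorial Ribaucour transform of $h$.
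\end{theorem}

In particular, all submanifolds with a parallel flat normal subbundle arise from products as above that have such a subbundle. Taking $f=\mathrm{id}$ and $g_i=\nabla\varphi_i$, one obtains all solutions of (\ref{hess}) near generic points.

When all factors are lines and $Z=0$, equation (\ref{int}) is a form of the Marchenko equation in Zakharov's dressing method for orthogonal coordinates \cite{za}. For triply orthogonal systems, Ganzha \cite{ga} showed that iterated Ribaucour transformations attain all finite jets. Orbits of $s$-representations have been characterized through parallel normal fields or normal holonomy under additional hypotheses. These are constant principal curvatures in \cite{th}, homogeneity in \cite{o2}, curvature normals of constant length in \cite{do} (see \cite{clo} for the local case), and complete complex submanifolds in \cite{cdo}. None of them is assumed here, but we rely on Thorbergsson's theorem \cite{th} and on Olmos' normal holonomy theorem \cite{o1}.

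The proof has two parts. The first is a decomposition theorem (Theorem \ref{dec}), which recovers a submanifold carrying a suitable orthogonal net from the leaves through one point. The second (Theorem \ref{rank}) shows that an indecomposable piece of rank at least three is a transform of an isoparametric submanifold.

\sect{1}{Preliminaries}

All objects are smooth, and domains are connected and simply connected. To \emph{shrink} a domain means to replace it by a suitable nonempty open subset. We write $\alpha$ for the second fundamental form and $\nu=\nu_0\oplus\nu_s$ for the normal bundle, where $\nu_0$ is spanned by the parallel normal fields and $\nu_s=\nu_0^\perp$. An \emph{$s$-representation} is the isotropy representation of a semisimple Riemannian symmetric space.

We use the following known facts; see \cite{bco} for an account of the last two.

\medskip\noindent{\bf (A)} \cite[Ch.~II, \S\S8, 10]{kn} The holonomy algebra of a vector bundle with connection is spanned by the parallel translates of the curvature operators. After shrinking the base, it equals the infinitesimal holonomy algebra at each point. That is, it consists of the restrictions to the fiber of the vertical fields in the Lie algebra generated by the horizontal lifts of vector fields.

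\medskip\noindent{\bf (B)} \cite{o1,hot} The normal holonomy group of an immersion $f$ acts on $\nu_s$ as an $s$-representation. Let $\pi\colon\hat M\to M$ be the bundle of parallel translates $w$ of a small principal vector $w_0\in\nu_s$. Near $w_0$, the \emph{holonomy tube} $\hat f=f\circ\pi+w$ is an immersion with flat normal bundle, and $w$ is a parallel normal field of it.

\medskip\noindent{\bf (C)} \cite{te,th} A submanifold is \emph{isoparametric} if its normal bundle is flat and the shape operators of its parallel normal fields have constant eigenvalues. It is then an open part of a complete one. If this is compact, full, irreducible and of codimension $k\geq3$, it is a principal orbit of an irreducible $s$-representation of rank $k$. The parallel normal fields of a principal orbit are equivariant, so each of them is a submersion onto an orbit.

\medskip
A map $g$ with $dg(TM)\subset f_*TM$ is a Combescure transform of $f$ if and only if $\<g,df\>$ is closed. For two Combescure transforms,
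\begin{equation}\label{closed}
d\<g,dg'\>(X,Y)=\<[\Phi_{g'},\Phi_g]X,Y\>.
\end{equation}
A \emph{system} for $f$ is a vector space $W\supset\Tr(f)$ of commuting Combescure transforms. Any commuting family lies in a system. We write $W_o$ for the elements of $W$ that vanish at $o$.

Let $V$ be a finite-dimensional system. After shrinking, the common eigenspaces of the $\Phi_v$, $v\in V$, form distributions $E_i$, $i\in I$, with orthogonal projections $\pi_i$. The eigenvalues define maps $\lambda_i\colon M\to V^*$, distinct at each point, with $\lambda_i(f)=1$. We may assume that each subfamily of the $\lambda_i$ has constant rank. For $J\subset I$ we write $E_J=\bigoplus_{i\in J}E_i$ and $\pi_J=\sum_{i\in J}\pi_i$.

The Codazzi equation says that
$$
\<(\nabla_X\Phi)Y,Y'\>=X(\lambda_j)\<Y,Y'\>+(\lambda_j-\lambda_l)\<\nabla_XY,Y'\>,\qquad Y\in E_j,\ Y'\in E_l,
$$
is symmetric in its three arguments. Hence each $E_i$ is integrable and umbilical, and its mean curvature form $b_i$ satisfies
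\begin{equation}\label{cod}
\<\nabla_XX',Y\>=b_i(Y)\<X,X'\>,\qquad Y(\lambda_i)=b_i(Y)(\lambda_i-\lambda_j)
\end{equation}
for $X,X'\in E_i$ and $Y\in E_j$, $j\ne i$. For $X\in E_i$, $Y\in E_j$, $Y'\in E_l$ with $i,j,l$ distinct, we get
$$
(\lambda_j-\lambda_l)\<\nabla_XY,Y'\>=(\lambda_i-\lambda_l)\<\nabla_YX,Y'\>.
$$
Thus $\<[X,Y],Y'\>$ vanishes exactly when $\<(\nabla_X\Phi)Y,Y'\>$ does, a condition symmetric in $X,Y,Y'$. We call $\{i,j,l\}$ a \emph{nonholonomic triple} if $\<[E_i,E_j],E_l\>\ne0$. After shrinking, this holds everywhere or nowhere. If it holds, then $\lambda_i,\lambda_j,\lambda_l$ are collinear.

\sect{2}{The Ribaucour transformation with a kernel}

Let $h\colon M\to\R^N$ be an immersion with $h(o)=0$, and let $W$ be any system for $h$ that is closed in the $C^\infty$ topology. By \emph{data} we mean a pair $(Z,K)$ as in the introduction, with columns in $W_o$. The data have \emph{finite rank} if the columns of all the $K(\cdot,t)$ span a finite-dimensional space. For such data $W$ need not be closed.

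The one-forms in (\ref{int}) and (\ref{tilde}) are closed by (\ref{closed}). Let $F(s,t)$ be the kernel in (\ref{int}), and take coordinates centered at $o$. Then (\ref{int}) is equivalent to $u_x=g-\int_0^1F(\cdot,\tau x)y(\tau)\,d\tau$, where
$$
y(\tau)+\int_0^1\partial_\tau F(\tau x,\tau'x)\,y(\tau')\,d\tau'=\partial_\tau g(\tau x).
$$
The last kernel is $O(|x|)$. So, for $x$ in a neighborhood of $o$ independent of $g$, there is a unique solution $u_x\in W_o$, and it is smooth in $x$.

We use a linear model patterned on Lie sphere geometry (cf.\ \cite{bh,ce}). Let $W_o^*$ be the continuous dual, and endow $\VV=W_o\oplus\R^N\oplus W_o^*$ with the form
$$
\<(u,c,\omega),(u',c',\omega')\>=\<c,c'\>-\omega(u')-\omega'(u).
$$
For $u\in W_o$ and $c\in\R^N$ set
$$
\sigma_xu=\Big(u,\,u(x),\,v\mapsto\int_o^x\<v,du\>\Big),\qquad
e_xc=\big(0,\,c,\,v\mapsto\<v(x),c\>\big).
$$
Then $\Lambda_x=\sigma_xW_o$ is isotropic, $e_x$ is an isometric embedding into $\Lambda_x^\perp$, and
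\begin{equation}\label{dsigma}
d(\sigma u)=e(du),\qquad d(e\xi)=e(d\xi)
\end{equation}
for $u\in W_o$ and any normal field $\xi$. Moreover,
\begin{equation}\label{pair}
\<(v,c,0),\sigma_xu\>=\int_o^x\<c-v,du\>.
\end{equation}

Regard $Z$ as a map $\R^N\to W_o$, with adjoint $Z^\top\colon W_o^*\to\R^N$. Regard $K$ as the skew-symmetric map $W_o^*\to W_o$ given by $\<K\omega(s),c\>=\omega(K(s,\cdot)^\top c)$. Then
$$
T_{Z,K}(u,c,\omega)=\big(u+Zc+\tfrac12ZZ^\top\omega+K\omega,\ c+Z^\top\omega,\ \omega\big)
$$
is an isometry of $\VV$, and
\begin{equation}\label{group}
T_{Z',K'}T_{Z,K}=T_{Z+Z',\,K+K'+\frac12(Z'Z^\top-ZZ'^\top)}.
\end{equation}

\begin{proposition}\label{direct}
Near $o$ there is an $O(N)$-valued map $\Pa$ with $\Pa(o)=I$ such that
\begin{equation}\label{dg}
d\tilde g=\Pa h_*\Phi_{u_x},\qquad d(\Pa\xi)=\Pa(d\xi-h_*\Phi_u)
\end{equation}
at each point $x$. Here $\xi$ is any normal field, and $u\in W_o$ depends on $\xi(x)$. Consequently $\tilde h$ is an immersion near $o$, and $\Pa$ is a parallel isometry of normal bundles. If $\xi$ is parallel and $c=\xi(o)$, then
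\begin{equation}\label{par}
\Pa\xi=c-\tilde v,\qquad v=c-\xi+Zc.
\end{equation}
The maps $\tilde g$ and the constants span a system $\tilde W$ for $\tilde h$.
\end{proposition}

\proof Write $T=T_{Z,K}$. Equations (\ref{int}) and (\ref{tilde}) say that the first two components of $\tilde\sigma_xg:=T\sigma_xu_x$ are $g$ and $\tilde g(x)$. Let $\tilde e_xc$ be the unique vector congruent to $Te_xc$ modulo $T\Lambda_x$ whose first component vanishes, and let $\Pa(x)c$ be its second component. Since $\tilde e_x$ is isometric, $\Pa(x)\in O(N)$. Clearly $\Pa(o)=I$. Since $\tilde e_xc\perp T\Lambda_x$, its third component is $v\mapsto\<\tilde v(x),\Pa c\>$.

The derivative of $\tilde\sigma g$ at $x$ has zero first component, and by (\ref{dsigma}) it is congruent to $Te(h_*\Phi_{u_x})$ modulo $T\Lambda_x$. Hence it equals $\tilde e(h_*\Phi_{u_x})$. This gives the first formula in (\ref{dg}), and also
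\begin{equation}\label{st}
\tilde\sigma_xg=\Big(g,\,\tilde g(x),\,v\mapsto\int_o^x\<\tilde v,d\tilde g\>\Big).
\end{equation}
The second formula follows in the same way by differentiating $\tilde e\xi=Te\xi-\tilde\sigma q$, where $q$ is the first component of $Te\xi$.

In particular $d\tilde h=\Pa h_*D$, where $D(o)=I$ and $D$ is symmetric and commutes with all the $\Phi_u$. So the $\tilde g$ are commuting Combescure transforms of $\tilde h$, with tensors $D^{-1}\Phi_{u_x}$.

If $\xi$ is parallel, then $(c-\xi,c,0)\perp\Lambda_x$ for all $x$ by (\ref{pair}). Its image $(v,c,0)$ under $T$ is therefore orthogonal to $\tilde\sigma_xh$. By (\ref{st}), the field $c-\tilde v$ is normal to $\tilde h$. Its derivative is tangent, so it is parallel. This proves (\ref{par}) and that $\Tr(\tilde h)\subset\tilde W$.\qed

\begin{proposition}\label{comp}
A transformation with data $(Z,K)$, followed by one with data of finite rank for $\tilde W$, is a single transformation. Its kernel $K''$ differs from $K$ by a kernel of finite rank. A transformation of finite rank has an inverse of finite rank.
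\end{proposition}

\proof The second data are the image under $g\mapsto\tilde g$ of some data $(Z',K')$ of finite rank for $W$. By (\ref{st}), the equations (\ref{int}) and (\ref{tilde}) of the second transformation are solved by applying $T_{Z',K'}$ to $T_{Z,K}\Lambda_x$. Now use (\ref{group}). The choice $(Z',K')=(-Z,-K)$ gives the inverse.\qed

We call $(h,W)$ and $(\tilde h,\tilde W)$ \emph{equivalent} if the data have finite rank, allowing the ambient space to be enlarged first. By Proposition \ref{comp} this is an equivalence relation on germs at $o$. By Proposition \ref{direct} it preserves the subspace $U=h_*T_oM\oplus\nu_s(o)$. The first part of the next result is essentially the reduction of codimension in \cite{dft}.

\begin{corollary}\label{flatten}
The pair $(h,W)$ is equivalent to a pair whose immersion takes values in $U$. It is also equivalent to $(Rh,RW)$ for any $R\in O(N)$ that fixes $U$ pointwise.
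\end{corollary}

\proof Take $K=0$, $Z|_U=0$, and $Zc=\xi_c-c$ for $c\perp U$, where $\xi_c$ is the parallel normal field with $\xi_c(o)=c$. Then $\<\tilde g(x),c\>=\int_o^x\<\xi_c,du_x\>=0$. The same procedure takes $Rg$ to $R\tilde g=\tilde g$.\qed

\begin{remark}\label{rib}
{\em Data of finite rank give vectorial Ribaucour transformations in the sense of \cite{dft}. Write $K(s,t)=\Gamma(s)C\Gamma(t)^\top$, with $C$ skew-symmetric and invertible and the columns of $\Gamma$ in $W_o$. Set
$$
\Fe=(Z+2I,\Gamma),\quad \varphi=\int_o^x\Fe^\top dh,\quad
\Omega=\begin{pmatrix}2I&0\\0&C^{-1}\end{pmatrix}+\int_o^x\Fe^\top d\Fe.
$$
Then $d\Omega=\Fe^\top d\Fe$ and $\Omega+\Omega^\top=\Fe^\top\Fe$. For $g=h$ the solution of (\ref{int}) is $u_x=h-(Z,\Gamma)\,\Omega(x)^{-1}\varphi(x)$, and (\ref{tilde}) becomes $-\tilde h=h-\Fe\Omega^{-1}\varphi$.}
\end{remark}

\sect{3}{The decomposition theorem}

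\begin{definition}\label{split}
{\em Let $M=M_1\times\cdots\times M_r$ be a product of convex coordinate domains. Let $TM_a=\bigoplus_{i\in I_a}E_i$, where $E_i$ is a distribution on $M_a$ with a metric $\gamma_i$. An immersion $f\colon M\to\R^N$ is \emph{split} if
\begin{itemize}
\item[(a)] its metric is the orthogonal sum $\sum_i\rho_i^2\gamma_i$, with positive $\rho_i\in C^\infty(M)$;
\item[(b)] $\alpha(E_i,E_j)=0$ for $i\ne j$;
\item[(c)] the shape operators of its parallel normal fields are scalar on each $E_i$.
\end{itemize}
We denote by $\Sy$ the closed system of all Combescure transforms $g$ for which $\Phi_g$ is scalar on each $E_i$.}
\end{definition}

A \emph{slice} is obtained by fixing the coordinates in some of the factors. We identify $M_a$ with its slice through a base point $o$, called an \emph{axis}. We write $f_a=f|_{M_a}$ and let $\Sy_a$ be the corresponding space of transforms of $f_a$.

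If $X\in E_i$ and $Y\in E_j$ are lifted from different factors, then Koszul's formula and (b) give
\begin{equation}\label{tw}
XYf=Y(\log\rho_i)\,Xf+X(\log\rho_j)\,Yf.
\end{equation}

\begin{lemma}\label{normal}
The restriction of a split immersion to a slice is split. There is a parallel orthogonal decomposition $\nu_s=\bigoplus_a\nu_a$ such that $\nu_a$ restricts to the nonflat part of the normal bundle of $f_a$. Along any slice with $x_a$ fixed, $f_*TM_a$ and $\nu_a$ are parallel flat normal subbundles.
\end{lemma}

\proof Let $X\in E_i$ be lifted from $M_a$. By (\ref{tw}), the field $Xf/\rho_i$ is a parallel normal field of any slice with $x_a$ fixed, and its shape operator is scalar on each $E_j$. In particular, slices inherit (a) and (b).

By (b) and the Ricci equation, $R^\perp(TM_a,TM_b)=0$ for $a\ne b$. So the parallel transports in $\nu$ along different factors commute. Let $\nu_a(x)\subset\nu(x)$ be the orthogonal complement of the vectors fixed by the holonomy along the $M_a$-slice through $x$. It follows that $\nu_a$ is a parallel subbundle and that the $\nu_a$ span $\nu_s$.

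Let $X,X'\in E_i$ be orthogonal and lifted from $M_a$, and let $Y\in TM_b$, $b\ne a$. The Codazzi equation and (\ref{tw}) give $\nabla^\perp_Y(\alpha(X,X')/\rho_i)=0$, hence $\alpha(X,X')\perp\nu_b$. Thus the shape operators of $\nu_b$ are scalar on $E_i$. By the Ricci equation, $\nu_b$ is flat along the slices with $x_b$ fixed, and therefore $\nu_b\perp\nu_a$. The remaining assertions follow.\qed

\begin{lemma}\label{ext}
Let $L_1,L_2$ be complementary slices through $x$. Let $g_1,g_2$ be Combescure transforms of $f|_{L_1},f|_{L_2}$ that agree at $x$ and whose tensors are scalar on each $E_i$. Then they have a unique common extension $g\in\Sy$, which depends smoothly on $x$ and on any parameters in $g_1,g_2$.
\end{lemma}

\proof We may assume that $r=2$ and $x=0$. For $\Phi=\sum\lambda_i\pi_i$ with $\lambda_i\in C^\infty(M)$, set $\Theta=d(f_*\Phi)$ and $\epsilon_i=d(\rho_i\lambda_i)-d\rho_i\circ\Phi$. Since slices satisfy (b), we have $\Theta(TM_a,TM_a)\subset f_*TM_a$. For $X\in TM_1$ and $Y\in TM_2$, formula (\ref{tw}) gives
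\begin{equation}\label{theta}
\Theta(X,Y)=\sum_{j\in I_2}\rho_j^{-1}\epsilon_j(X)f_*\pi_jY-\sum_{i\in I_1}\rho_i^{-1}\epsilon_i(Y)f_*\pi_iX.
\end{equation}
Let $R_a$ be the radial field of $M_a$. If $\Theta=0$, then
$$
\epsilon_i(R_2)=0\quad(i\in I_1),\qquad\epsilon_j(R_1)=0\quad(j\in I_2).
$$
On each square $(s,t)\mapsto(sx_1,tx_2)$ these equations form a linear Goursat problem, with $\lambda_i$ prescribed by $g_1$ at $t=0$ and $\lambda_j$ by $g_2$ at $s=0$. It has a unique solution, smooth in all parameters. By uniqueness, these solutions define a smooth $\Phi$ on $M$. It remains to show that $\Theta=0$ for this $\Phi$.

Pull $\Theta$ back by $(\tau,s,t)\mapsto(s(x_1+\tau X),tx_2)$. By (\ref{theta}),
$$
\Theta(\partial_s,\partial_t)=0,\quad A:=\Theta(\partial_\tau,\partial_s)\in f_*TM_1,\quad B:=\Theta(\partial_\tau,\partial_t)\in f_*TM_2.
$$
From $d\Theta=0$ we get $\partial_tA=\partial_sB$. Projecting onto $f_*TM_1$ and $f_*TM_2$ expresses $\partial_tA$ and $\partial_sB$ linearly in terms of $A$ and $B$. Since $A=0$ at $t=0$ and $B=0$ at $s=0$, both vanish identically. Thus $\Theta(X,R_1)=\Theta(X,R_2)=0$ for $X\in TM_1$, and likewise for $X\in TM_2$. The closed form $\Theta$ is then invariant under dilations, and hence zero.\qed

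By induction on $r$, an element of $\Sy$ that is constant on all the $M_a$-slices through one point is constant. We now find the kernel $K$ by Riemann's method.

\begin{theorem}\label{dec}
Let $f$ be split, with $f(o)=0$. Assume that the $f_a$ take values in mutually orthogonal subspaces $\R^{N_a}$. Set $h=f_1\times\cdots\times f_r$ and $W_o=\bigoplus_a\Sy_{a,o}$. Then there are data $(0,K)$, with
$$
K(s,t)=\sum_{a\ne b}K_{ab}(s_a,t_b),\qquad K_{ab}(s_a,t_b)\colon\R^{N_b}\to\R^{N_a},
$$
such that each $g\in\Sy_o$ is, near $o$, the transform of $(g|_{M_1},\dots,g|_{M_r})$. In particular, $f=\tilde h$.
\end{theorem}

\proof We have $\nu_a(o)\subset\R^{N_a}$ for all $a$. So $\R^{N_a}\cap\nu(o)$ extends to a parallel subbundle of $\nu_a\oplus\nu_0$. Let $\Fe_a$ be its sum with $f_*TM_a$. The $\Fe_a$ are mutually orthogonal, and $\Fe_a=\R^{N_a}$ along the axis $M_a$. By Lemma \ref{normal}, $\Fe_a$ is a parallel flat normal subbundle of each slice $\{x_a=\mathrm{const}\}$.

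Let $t\in M_b$ and $c\in\R^{N_b}$. By Lemmas \ref{normal} and \ref{ext}, there is a unique $\eta^{t,c}\in\Sy$ that equals $c$ on the axis $M_b$ and is a parallel section of $\Fe_b$ on $\{x_b=t\}$. For $s$ in the axis $M_a$, $a\ne b$, define
$$
K_{ab}(s,t)c=c-\eta^{t,c}(s).
$$
This kernel is smooth, and its columns lie in $\Sy_{a,o}$.

For $g\in\Sy$, integrate the closed form $\<\eta^{t,c},dg\>$ around a rectangle in $M_a\times M_b$ with vertices $o$, $s$, $(s,t)$, $t$. On the side $x_b=t$ the form vanishes. Hence
\begin{equation}\label{rect}
\<c,g(t)-g(o)\>=-\int_o^s\<K_{ab}(\cdot,t)c,dg\>+\int_s^{(s,t)}\<\eta^{t,c},dg\>.
\end{equation}
Take $g=\eta^{s,c'}$ with $c'\in\R^{N_a}$. The first integral vanishes. In the second one $g$ is normal to the slice, so the integrand is $d\<\eta^{t,c},g\>$. Also $\<\eta^{t,c},g\>=0$ at $(s,t)$, because $\Fe_a\perp\Fe_b$. Thus (\ref{rect}) reads
$$
-\<c,K_{ba}(t,s)c'\>=\<K_{ab}(s,t)c,c'\>,
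$$
which is the skew-symmetry of $K$. If instead $g\in\Sy_o$ is constant on $\{x_a=s\}$, then (\ref{rect}) gives
\begin{equation}\label{riem}
g(t)=\int_o^sK_{ba}(t,\cdot)\,dg,\qquad t\in M_b.
\end{equation}

Now let $g\in\Sy_o$ and $x\in M$ be arbitrary. Let $g^a\in\Sy_o$ have the same differential as $g$ on the $M_a$-slice through $x$, and be constant on the complementary slice through $x$. Then $g=\sum_ag^a$. Put $u_a=g^a|_{M_a}$. By (\ref{riem}),
$$
g(t)=u_b(t)+\sum_{a\ne b}\int_o^{x_a}K_{ba}(t,\cdot)\,du_a,\qquad t\in M_b.
$$
So $u_x=(u_1,\dots,u_r)$ solves (\ref{int}). Finally, $g(x)=\sum_ag^a(x)=\sum_au_a(x_a)$, which is (\ref{tilde}).\qed

\sect{4}{Maximal systems}

Let $V$ be a finite-dimensional system for $f$, with the notation of \S1. Set $\Li_x=\{\Phi_v(x):v\in V\}$. Call $J\subset I$ a \emph{summand} if $\Li\pi_J\subset\Li$. Equivalently, the spans of $\{\lambda_i\}_{i\in J}$ and $\{\lambda_i\}_{i\notin J}$ meet trivially. The minimal nonempty summands form a partition of $I$, and we call them \emph{blocks}. The \emph{rank} of a block is the rank of its family of eigenvalues.

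\begin{lemma}\label{sum}
If $I_1,\dots,I_r$ is a partition of $I$ into summands, then $f$ is locally split, with $TM_a=E_{I_a}$ and $V\subset\Sy$.
\end{lemma}

\proof Three collinear $\lambda_i$ belong to the same block. Thus all sums of the $E_{I_a}$ are integrable, which gives the product structure. Moreover, $[E_i,E_j]\subset E_i\oplus E_j$ when $i,j$ lie in different summands. So for $i\in I_a$ the fields lifted from the other factors preserve $E_i$, and by (\ref{cod}) they preserve its conformal structure. This is (a). Condition (b) holds because the $\Phi_v$ commute with the shape operators, and (c) because $\Tr(f)\subset V$.\qed

\emph{In the rest of this section and in the next one, $f$ has flat normal bundle.} We say that $V$ is \emph{maximal} if every local Combescure transform $g$ that commutes with $V$ satisfies $\Phi_g(x)\in\Li_x$ at each point.

After shrinking, any $V$ lies in a maximal system. Indeed, among all local finite-dimensional extensions of $V$ and all points $x$, choose a pair that maximizes $\dim\Li_x$, and restrict to a neighborhood of $x$. From now on $V$ is maximal, and $f$ is split according to its blocks $I_a$.

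\begin{lemma}\label{finite}
If $\dim M_a\ge2$, then $g\mapsto\Phi_g(o)$ is an isomorphism of $\Sy_{a,o}$ onto $\Li_o|_{T_oM_a}$. In particular, every element of $\Sy_a$ is the restriction of an element of $V$, and $\dim\Sy_{a,o}$ is the rank of $I_a$.
\end{lemma}

\proof Near any point of the axis, choose a subspace $V'\subset V$ that maps isomorphically onto $\Li|_{TM_a}$. By Lemma \ref{ext} and maximality, $g\in\Sy_a$ satisfies $\Phi_g(x)=\Phi_{v(x)}(x)$ on $TM_a$ for some $V'$-valued map $v$. From $d^2g=0$ we get
$$
\lambda_j(Xv)\,Y=\lambda_i(Yv)\,X,\qquad X\in E_i,\ Y\in E_j,\quad i,j\in I_a.
$$
So $\lambda_j(Xv)=0$ for $j\ne i$. This also holds for $j=i$, because either $\lambda_i$ is a combination of the other eigenvalues of the block, or $E_i=TM_a$ has rank at least two. Hence $v$ is constant. The zero set of $\Phi_g$ is therefore open and closed, and the lemma follows.\qed

Call $J\subset I$ \emph{closed} if it contains every $j$ with $\lambda_j\in\spa\{\lambda_i\}_{i\in J}$. The next result is where maximality plays its main role. The integrability of $\K$ in its proof is analogous to that of the distribution normal to a foliation by holonomy tubes in \cite{cdo}.

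\begin{proposition}\label{bracket}
If $J$ is closed and contains no block, then $E_J^\perp$ is bracket generating on an open dense subset.
\end{proposition}

\proof Write $\Ve=E_J$ and $\Ho=\Ve^\perp$, and use indices $i\in J$ and $p,q\notin J$. A straight line through $\lambda_p$ contains at most one $\lambda_i$. So $\Ve$ is integrable, $[E_p,E_i]\subset\Ho\oplus E_i$, and the $\Ve$-component of $[E_p,E_q]$ lies in a single $E_i$.

A section $X$ of $\Ho$ is \emph{basic} if $[X,\Ve]\subset\Ve$. Basic fields preserve each $E_i$ and, by (\ref{cod}), its conformal structure. The same is then true of the Lie algebra $\mathfrak g$ that they generate. Define
$$
\D^0=\Ho+[\Ho,\Ho],\qquad\D^{m+1}=\D^m+\sum_{X\ \mathrm{basic}}[X,\D^m].
$$
After shrinking, these have constant rank and stabilize at the integrable distribution $\D$ spanned by $\mathfrak g$. Each $\D^m$ is the sum of $\Ho$ and of its intersections with the $E_i$. So $\K=\D^\perp$ is the sum of the $\K_i=\K\cap E_i$, and these are $\mathfrak g$-invariant. Assume that $\K\ne0$.

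\medskip\noindent{\it Step 1: $\K$ is integrable.}
Set $\K^m=(\D^m)^\perp$. By the symmetry noted at the end of \S1, a section $Y$ of $\Ve$ lies in $\K^0$ if and only if it preserves every $E_p\oplus\Ve$. Hence $\K^0$ is integrable. By conformality, $Y$ lies in $\K^{m+1}$ if and only if $Y$ and $[X,Y]$ lie in $\K^m$ for all basic $X$. The Jacobi identity and induction show that every $\K^m$ is integrable.

Thus locally $M=L\times L'$, with $TL=\D$ and $TL'=\K$. The elements of $\mathfrak g$ are lifted from $L$ and span $TL$. So each $\K_i$, with its conformal structure, is lifted from $L'$. The distributions $\Ho$, $\D\cap\Ve$ and $E_p=\Ho\cap(E_p\oplus\Ve)$ are lifted from $L$.

\medskip\noindent{\it Step 2: $f$ is split over $L\times L'$.}
Let $\xi\in\K$ and $X\in\D$ be lifted fields, and let $\nabla'$ be the connection induced on $\D$. Then $\nabla'_\xi X=-A_\xi X$, where $A_\xi$ is the shape operator of the leaves of $\D$. This operator preserves each $E_p$, and is scalar there by (\ref{cod}). Hence $\nabla'_\xi$ preserves $E_p$. If $\xi\in\K_i$, then Koszul's formula and $\alpha(\D,\K)=0$ show that $f_*\xi/|\xi|$ is a parallel normal field of the leaves of $\D$.

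Let $\mathcal G$ be the span of these fields and of $V$. Every $g\in\mathcal G$ satisfies $dg|_\D=f_*\Psi_g$, with $\Psi_g$ a symmetric endomorphism of $\D$ that is scalar on each $E_p$.

The vector fields in the kernel of a closed two-form are closed under brackets. So a closed two-form on a leaf of $\D$ vanishes if its kernel contains $\Ho$. Applying this to $d\<g,dg'\>$ gives $[\Psi_g,\Psi_{g'}]=0$ for $g,g'\in\mathcal G$. Next, the component of $d(\xi g)|_\D$ tangent to the leaf is
$$
f_*(\nabla'_\xi\Psi_g-\Psi_gA_\xi),
$$
and the tensor in parentheses is symmetric and scalar on each $E_p$. Applying the same remark to $d\<\xi g,dg'\>$ gives $[\nabla'_\xi\Psi_g,\Psi_{g'}]=0$.

After shrinking, it follows that the common eigenbundles of the $\Psi_g$ are preserved by $\nabla'_\xi$. Since $A_\xi$ is scalar on each of them, they are lifted from $L$ together with their conformal structures. These bundles and the $\K_i$ refine the decomposition $\bigoplus_{j\in I}E_j$. So they satisfy Definition \ref{split}.

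\medskip\noindent{\it Step 3.}
Let $v\in V$ and $x\in M$. Lemma \ref{ext}, applied to this splitting, gives a Combescure transform $g$ that commutes with $V$ and has $\Phi_g(x)=\Phi_v(x)\pi_\D$. By maximality, $\Li\pi_\D\subset\Li$. Hence $\K=E_{J'}$ for a nonempty summand $J'\subset J$, a contradiction.\qed

\sect{5}{Blocks of higher rank}

We shrink $M$ so that the conclusion of Proposition \ref{bracket} holds everywhere, and fix a block $I_a$ of rank $k\ge3$. The smallest closed set containing a given nonholonomic triple is called a \emph{pencil}. It has rank two. Each $i\in I_a$ lies in a pencil, because $E_i^\perp$ is bracket generating.

\begin{lemma}\label{scale}
After shrinking, there are nowhere vanishing functions $\varphi_i$, $i\in I_a$, unique up to constant factors, such that $H_i=\varphi_i\lambda_i$ satisfies
\begin{equation}\label{H}
X(H_i)=X(\varphi_i)\lambda_j\qquad\text{for all }X\in E_j,\ j\in I.
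\end{equation}
For each pencil $\ell\subset I_a$, the maps $H_i$, $i\in\ell$, span a two-dimensional space over $\R$.
\end{lemma}

\proof Comparing (\ref{H}) with (\ref{cod}) gives $d\log|\varphi_i|=-b_i$ on $E_i^\perp$. This proves uniqueness. So it suffices to construct the $H_i$ for $i$ in one pencil $\ell$, as constant combinations of two of them. Since $\lambda_j(f)=1$, it is enough to check that $X(H_i)\in\R\lambda_j$.

Let $B$ be the local leaf space of $E_\ell$, and set $\Ho=E_\ell^\perp$, which is bracket generating. We work in the space $\VV$ of the system $V$ and regard the $\lambda_i$ as functionals on $\Lambda$. By (\ref{dsigma}), a section $s=\sigma v$ of $\Lambda$ satisfies
\begin{equation}\label{ds}
X(s)=\sigma(Xv)+\lambda_j(s)\,e(f_*X),\qquad X\in E_j.
\end{equation}

\medskip\noindent{\it Step 1: a bundle over $B$.}
Let $\Lambda_0\subset\Lambda$ be the common kernel of the $\lambda_i$, $i\in\ell$. For $i\in\ell$ and $X\in E_j$ we have
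$$
X(\lambda_i)\in\spa\{\lambda_l\}_{l\in\ell}+\R\lambda_j.
$$
For $j\ne i$ this is (\ref{cod}). For $j=i$, write $\lambda_i$ as a combination of two other eigenvalues of the pencil. Hence, if $s$ is a section of $\Lambda_0$, then $X(s)\in\Lambda_0$ wherever $\lambda_j(s)=0$.

So $\Lambda_0$ is constant along the leaves of $E_\ell$, and both $\Lambda_0$ and $\Lambda_1=\Lambda_0+d\Lambda_0$ are bundles over $B$. Choose a section $s_0$ of $\Lambda_0$ over $B$ with $\lambda_j(s_0)\ne0$ for $j\notin\ell$. Then $ds_0\colon TB\to\Lambda_1/\Lambda_0$ is an isomorphism, and by (\ref{ds}) it induces a positive definite metric on $B$.

Let $\N$ be a complement of $\Lambda_0$ in $\Lambda_1^\perp$ over $B$. It is nondegenerate, and $\Lambda_0^\perp=\N\oplus\Lambda_1$. For a section $w$ of $\N$ we have $dw\perp\Lambda_0$, so we can write
$$
dw\equiv\nabla w-ds_0\circ A_w\pmod{\Lambda_0}
$$
with $\nabla$ a metric connection on $\N$. Since $\<w,ds_0\>=0$, the operator $A_w$ is symmetric. The curvature of $\nabla$ satisfies the Ricci equation $\<R(X,Y)w,w'\>=\<[A_w,A_{w'}]X,Y\>$.

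Following Olmos \cite{o1}, consider the algebraic curvature tensor
$$
\<\Ra(w_1,w_2)w_3,w_4\>=-\operatorname{tr}\big([A_{w_1},A_{w_2}][A_{w_3},A_{w_4}]\big).
$$
Its values span the same space as those of $R$. Although $\N$ is indefinite, the metric of $B$ is definite, and therefore
\begin{equation}\label{semi}
\<\Ra(w,w')w,w'\>=0\quad\Longrightarrow\quad\Ra(w,w')=0.
\end{equation}
Shrink $B$ as in (A), and let $\hol$ be the holonomy algebra of $\nabla$ at a point. It is spanned by the values of the parallel translates of these tensors, which we also denote by $\Ra$. By pair symmetry, $w\perp\hol z$ if and only if $\Ra(z,w)=0$ for all such $\Ra$.

\medskip\noindent{\it Step 2: definition of the $H_i$.}
The bundle $\Lambda'=\Lambda\cap\N$ over $M$ has rank two. By (\ref{ds}), derivatives of its sections along $\Ho$ lie in $\Lambda+\Lambda_1$. So $\Lambda'$ is $\nabla$-parallel along $\Ho$. In other words, the flow of a basic field moves the planes $\Lambda'_x$ of a whole leaf by one isometry between fibers of $\N$. The flow preserves each $E_j$, $j\in\ell$. It therefore also preserves the quantity
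$$
\<Y(s),Y(s)\>=\lambda_j(s)^2|Y|^2,\qquad Y\in E_j,\ s\in\Gamma(\Lambda').
$$

Label a nonholonomic triple of $\ell$ by $1,2,3$. Choose nonzero multiples $H_j$ of $\lambda_j$ with $H_1+H_2+H_3=0$. They are unique up to a common factor, and they define norms on $E_1,E_2,E_3$ by $H_j(s)^2\|Y\|^2=\lambda_j(s)^2|Y|^2$. Multiplying the $H_j$ by $c$ multiplies the norm of the bracket map $E_1\otimes E_2\to E_3$ by $|c|$. We require this norm to be one.

This normalization is invariant under basic flows, so $H_1$ and $H_2$ are parallel along $\Ho$. For $i\in\ell$, the ratio of the coefficients of $\lambda_i$ in the basis $H_1,H_2$ is constant along $\Ho$, hence constant. We let $H_i$ be a constant combination of $H_1$ and $H_2$ that is a nonzero multiple of $\lambda_i$.

Let $X\in E_j$, $j\notin\ell$, and let $v\in V_o$ satisfy $\lambda_j(v)=0$ at $x$. Then $X(\sigma v)=0$ at $x$. So the $\Lambda'$-component $s$ of $\sigma v$ has $\nabla_Xs=0$ there, and $X(H_i)(v)=0$. Thus $X(H_i)\in\R\lambda_j$.

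\medskip\noindent{\it Step 3: derivatives along $E_\ell$.}
Call a section $s$ of $\Lambda'$ \emph{distinguished} if $H_1(s)$ and $H_2(s)$ are constant. Such a section is parallel along $\Ho$. So the horizontal lifts of a vector field on $B$ to $M$ and to $\N$ are $s$-related. Fix $x\in M$. By (A), each $C\in\hol$ has an associated vector $Y\in E_\ell(x)$ with
\begin{equation}\label{kill}
Cs(x)=Y(s)\qquad\text{for all distinguished }s.
\end{equation}
Every $Y\in E_\ell(x)$ occurs in this way, because $\Ho$ is bracket generating. By (\ref{ds}) we have $\hol\Lambda'_x\perp\Lambda'_x$, that is, $\Ra(\Lambda'_x,\Lambda'_x)=0$ for all $\Ra$.

Choose $z\in\Lambda'_x$ with $\lambda_j(z)\ne0$ for all $j\in\ell$. By (\ref{ds}) and (\ref{kill}),
\begin{equation}\label{iso}
C\in\hol,\ Cz\in\Lambda'_x\quad\Longrightarrow\quad C\Lambda'_x=0.
\end{equation}
Let $z'\in\Lambda'_x$ and $w\perp\hol z$. For each $\Ra$, the Bianchi identity gives
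$$
\Ra(w,z')z=-\Ra(z',z)w-\Ra(z,w)z'=0.
$$
Then $\Ra(w,z')z'=0$ by (\ref{iso}), and $\Ra(w,z')=0$ by (\ref{semi}). So $w\perp\hol z'$. We conclude that $\hol z'\subset\hol z$.

Now let $Y\in E_j(x)$, $j\in\ell$, and let $s=\sigma v\ne0$ be distinguished with $H_j(s)=0$. Then $Y(s)$ lies in $\Lambda'_x$ by (\ref{ds}), and in $\hol s(x)\subset\hol z$ by (\ref{kill}). By (\ref{iso}) it vanishes. Hence $Y(v)=0$ and $Y(H_i)(v)=0$ for $i\in\ell$. Since $Y(H_i)$ lies in the span of the pencil, it is a multiple of $\lambda_j$.\qed

The constant vectors $P_i$ in the next proof play the same role as in Cecil's criterion for Lie equivalence to an isoparametric hypersurface \cite{ce}. The reflection argument is adapted from the theory of isoparametric submanifolds.

\begin{theorem}\label{rank}
Let $I_a$ be a block of rank $k\ge3$, and let $f(o)=0$. There are data of finite rank for $(f_a,\Sy_a)$ in $\R^{N+k}$ that transform $f_a$ into a principal orbit of an irreducible $s$-representation of rank $k$, and $\Sy_a$ into its parallel normal fields, up to constants.

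If $\lambda_i$ is constant for all $i$ in a subset $\Sigma\subset I_a$, then the columns of the data can be taken in $\bigcap_{i\in\Sigma}\ker\lambda_i$.
\end{theorem}

\proof {\it Step 1: constant vectors.}
Let $\{\xi_q\}$ be a parallel orthonormal normal frame of $f$, and set
$$
g_i=f_*\nabla\varphi_i+\sum_qH_i(\xi_q)\xi_q.
$$
By (\ref{H}), $\<g_i,dv\>=d(H_iv)$ for all $v\in V$. Taking $v=\xi_q$ shows that $dg_i$ is tangent. Hence $g_i$ is a Combescure transform that commutes with $V$, and $g_i\in\Sy$ by maximality.

From now on we work on the axis $M_a$, of dimension $n_a$, and in the space $\VV$ of $\Sy_a$. By Lemma \ref{finite} and (\ref{pair}),
$$
H_i(x)v=\big\<(g_i(o)-g_i,\ g_i(o),\ -H_i(o)),\ \sigma_xv\big\>,\qquad v\in\Sy_{a,o}.
$$
The vectors $(\xi(o)-\xi,\xi(o),0)$, with $\xi$ a parallel normal field of $f_a$, form a positive definite space $\mathcal C$ orthogonal to every $\Lambda_x$. Its complement $\VV_0=\mathcal C^\perp$ has signature $(n_a+k,k)$. Projecting to $\VV_0$, we find constant vectors $P_i\in\VV_0$ with
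$$
H_i(x)v=\<P_i,\sigma_xv\>.
$$

A vector of $\VV_0$ orthogonal to every $\Lambda_x$ is orthogonal to $\Lambda_x+d\Lambda_x=\Lambda_x^\perp\cap\VV_0$. So it lies in every $\Lambda_x$, and hence is zero. It follows that the $P_i$ are unique, and that those in a pencil span a plane.

\medskip\noindent{\it Step 2: $P=\spa\{P_i\}$ has dimension $k$.}
Let $Q\subset\R^{I_a}$ be the space of all $(\<P_i,w\>)_i$, $w\in\VV_0$, so that $\dim Q=\dim P$. The maps $H(v)=(H_iv)_i$ take values in $Q$. In particular this holds for $\varphi=(\varphi_i)_i$. Consider the linear system
\begin{equation}\label{y}
X(y)=\frac{y_j}{\varphi_j}\,X(\varphi),\qquad X\in E_j,
\end{equation}
for $y\colon M_a\to Q$, and set $\Phi^y=\sum_j(y_j/\varphi_j)\pi_j$.

Evaluate the integrability condition of (\ref{y}) and the form $d(f_*\Phi^y)$ on $E_i\times E_j$ at a point $x$. Using (\ref{y}), both become linear expressions in $y(x)$. They involve only $y_i$ and $y_j$, or the $y_l$ in the pencil through $i\ne j$ if there is one. On these indices, any element of $Q$ agrees with some $H(x)v$. Both expressions vanish for $y=H(v)$, so they vanish on $Q$. Thus (\ref{y}) is completely integrable, and its solutions inject into $\Sy_{a,o}$. Hence $\dim P\le k$. Since the $H_i(x)$ span $\Lambda_x^*$, we have $\dim P=k$, and the pairing between $P$ and $\Lambda_x$ is nondegenerate.

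For $\mu\in P^*$, let $s_\mu$ be the section of $\Lambda$ with $\<s_\mu,p\>=\mu(p)$ for $p\in P$. Its derivatives lie in the positive definite bundle $E=(P\oplus\Lambda)^\perp\cap\VV_0$. By (\ref{ds}),
\begin{equation}\label{smu}
X(s_\mu)=\mu(P_j)\,\theta(X),\qquad X\in E_j,
\end{equation}
where $\theta\colon TM_a\to E$ is an isomorphism and the $\theta(E_j)$ are mutually orthogonal. For $p\in P$ set $n_p=p-s_{\<p,\cdot\>}$, which is orthogonal to $P$.

\medskip\noindent{\it Step 3: $P$ is negative definite.}
Fix $i$ and set $\kappa=-\<P_i,P_i\>$. Choose $\mu$ with $\mu(P_i)=0$ and $\mu(P_j)\ne0$ for $j\ne i$. Then $s_\mu$ induces a spacelike immersion of the leaf space of $E_i$ into $\VV_0$. At the image of $x$, its normal space is $P\oplus\Lambda_x\oplus\theta(E_i)$. The shape operators of vectors in $P$ vanish. For $\omega\in P^*$, the shape operator of $s_\omega(x)$ has the eigenvalue
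\begin{equation}\label{eig}
-\omega(P_j)/\mu(P_j)
\end{equation}
on the projection of $E_j(x)$, $j\ne i$.

Let $c(t)$ be a unit speed geodesic of a leaf of $E_i$ for the metric induced by $\theta$. Set $\tau=\theta(c')$ and $n=n_{P_i}$. The normal space above is constant along $c$, so $\tau'\in P\oplus\Lambda$. Moreover $\tau'\perp P$ and $\<\tau',s_\omega\>=-\omega(P_i)$. Together with (\ref{smu}), this gives
$$
s_\omega'=\omega(P_i)\tau,\qquad\tau'=-n,\qquad n'=\kappa\tau.
$$
These equations extend $s_\omega(t)$ to an analytic curve in the same normal space, defined for all $t\in\R$. Its shape operator $A(t)$ is symmetric and has the eigenvalues (\ref{eig}) for all $t$, so it is bounded. It also satisfies $A'''=-\kappa A'$.

If $\kappa\le0$, then $A(t)$ is constant. Taking $\omega$ generic, we see that the projections of the $E_j$ are constant along the leaves. So $[E_i,E_j]\subset E_i\oplus E_j$ for all $j\ne i$. This is impossible, because $i$ lies in a nonholonomic triple. Hence $\kappa>0$.

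Let $R_i$ be the reflection $p\mapsto p+2\kappa^{-1}\<p,P_i\>P_i$ of $P$. Then
$$
s_\omega(\pi/\sqrt\kappa)=s_\omega(0)-2\kappa^{-1}\omega(P_i)\,n(0)\equiv s_{\omega\circ R_i}(0)\pmod P.
$$
Comparing eigenvalues for all $\omega$, we find that $R_i$ permutes the vectors $P_j/\mu(P_j)$, $j\ne i$. So the group generated by the $R_i$ permutes the spanning set $\{\pm P_j/\sqrt{-\<P_j,P_j\>}\}$, and is finite.

Take a positive definite inner product $(\,,)$ invariant under this group, and write $-\<\cdot,\cdot\>=(S\cdot,\cdot)$. The fixed hyperplane of $R_i$ is orthogonal to $P_i$ for both forms. Thus $P_i$ is an eigenvector of $S$, with positive eigenvalue. Since the $P_i$ span $P$, the operator $S$ is positive definite.

\medskip\noindent{\it Step 4: the orbit.}
The space $\VV_1=P^\perp\cap\VV_0$ is Euclidean, of dimension $n_a+k$. Suppose that $\<p,P_j\>\ne0$ for all $j$. By (\ref{smu}), the map $n_p\colon M_a\to\VV_1$ is then an isoparametric immersion into a sphere centered at the origin, and its parallel normal fields are the $n_q$, $q\in P$. Its principal normals are the $n_{P_j}/\<p,P_j\>$. They span the normal space. They cannot be divided into two mutually orthogonal families, since $I_a$ is a block. So the complete extension of $n_p$ is compact, full and irreducible, and (C) applies.

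Choose a linear map $\iota\colon P\to\mathcal C\oplus\R^k$ with $\<\iota p,\iota q\>=-\<p,q\>$. Then $\Delta=\{p+\iota p:p\in P\}$ is an isotropic subspace of $\VV\oplus\R^k$, and it pairs nondegenerately with $\Lambda_o=\Sy_{a,o}$. Hence $\Delta$ is a graph over $\Sy_{a,o}^*$. Its isotropy says precisely that it is the image of $\Sy_{a,o}^*$ under some $T_{-Z,-K}$. Thus $T=T_{Z,K}$ maps $\Delta$ onto $\Sy_{a,o}^*$.

The pairing of $s_\mu(x)$ with $\Delta$ does not depend on $x$. So the first component $g_\mu$ of $Ts_\mu(x)$ is constant, and $\mu\mapsto g_\mu$ is an isomorphism onto $\Sy_{a,o}$. For $\mu=\<q,\cdot\>$, the transform $\tilde g_\mu(x)$ is the second component of
$$
T(s_\mu(x)-s_\mu(o))=T(n_q(o)-n_q(x)).
$$
On $\VV_1\subset\Delta^\perp$ the second component of $T$ is an isometric embedding. This proves the first assertion.

Finally, for $i\in\Sigma$ we can take $\varphi_i=1$. The vectors $(0,0,-\lambda_i)$ then span an isotropic space, and they project to the $P_i$. Their $\mathcal C$-components define an admissible $\iota$ on $\spa\{P_i\}_{i\in\Sigma}$. Extend it by mapping the orthogonal complement into $\R^k$. Then $(0,0,\lambda_i)\in\Delta$, which forces $Z^\top\lambda_i=0$ and $K\lambda_i=0$.\qed

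\sect{6}{Submanifolds with arbitrary normal bundle}

\noindent{\it Proof of Theorems \ref{flat} and \ref{main}:}
The direct statements are contained in Proposition \ref{direct}. For the converses, it suffices to show that any open subset can be shrunk so that the conclusion holds at each of its points.

\medskip\noindent{\it Step 1: the holonomy tube.}
Shrink $M$ so that (A) applies to the normal bundle, and let $\hat f=f\circ\pi+w$ be a holonomy tube as in (B). If the normal bundle is flat, then $\hat f=f$. A Combescure transform $g$ of $f$ pulls back to one of $\hat f$, because $\Phi_g$ commutes with $A_w$. By (\ref{closed}), commutation is preserved.

After shrinking $\hat M$, take a maximal system $\hat V$ for $\hat f$ that contains the pull-backs of $\Tr(f)$ and of $g_1,\dots,g_m$. Let $\hat M=\prod_a\hat M_a$ be the splitting given by its blocks $\hat I_a$. Shrink further so that \S\S4--5 apply.

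The vertical distribution $\Ve=\ker\pi_*$ is $E_\Sigma$, where $\Sigma=\{i:\lambda_i(f\circ\pi)=0\}$. Its orthogonal complement $\Ho$ is the horizontal distribution of the normal connection, which is bracket generating by (A). In particular, $\Sigma$ contains no block. Evaluating (\ref{cod}) on $f\circ\pi$ gives $b_i|_\Ho=0$ for $i\in\Sigma$. So these $\lambda_i$ are constant along $\Ho$, and hence constant. The elements of $\hat V$ annihilated by them descend to a system $V$ for $f$ that contains the $g_i$.

\medskip\noindent{\it Step 2: the splitting of $f$.}
Given $v\in V$ and $\hat x\in\hat M$, there is $v'\in\hat V$ whose differential at $\hat x$ equals $dv$ on $T\hat M_a$ and vanishes on the other factors. Since the $\lambda_i$, $i\in\Sigma$, are constant, $v'\in V$. After shrinking, the spaces $\pi_*T\hat M_a$ therefore correspond to a partition of the eigenbundles of $V$ into summands. By Lemma \ref{sum}, $f$ is split over $M=\prod_aM_a$, with $TM_a=\pi_*T\hat M_a$.

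Choose any base points $\hat o$ and $o=\pi(\hat o)$, and translate the immersions so that they vanish there. If $\dim\hat M_a\ge2$, then Lemma \ref{finite} and the above construction of $v'$ show that pull-back identifies
\begin{equation}\label{desc}
\Sy_{a,o}=\{g\in\hat\Sy_{a,o}:\lambda_i(g)=0\text{ for }i\in\Sigma\cap\hat I_a\}.
\end{equation}

The horizontal lifts of vector fields on different factors $M_a$ commute, and together these lifts generate $T\hat M$. The vertical fields generated by those from $M_a$ are tangent both to $\hat M_a$ and to $\nu_a$. Hence $\Ve\cap T\hat M_a$ is the tangent space of a principal orbit of the holonomy group in $\nu_a$.

\medskip\noindent{\it Step 3: the axes.}
We claim that $(f_a,\Sy_a)$ is equivalent to a pair $(h_a,\Sy_a')$, where $h_a$ is of type $(i)$, $(ii)$ or $(iii)$ and $\Sy'_{a,o}\subset W_a$. Let $k_a$ be the rank of $\hat I_a$.

Suppose that $k_a\ge3$. Apply Theorem \ref{rank} to $\hat f_a$ and $\Sigma\cap\hat I_a$. By (\ref{desc}), the data descend to $M_a$. They transform the elements of $\Sy_a$, up to constants, into parallel normal fields of a principal orbit that are constant along the fibers of $\pi$. By (C), the transform $h_a$ of $f_a$ parametrizes an open part of an orbit. All these fields are normal to $h_a$ and are Combescure transforms of it, so they lie in $\Tr(h_a)$. If $f$ has flat normal bundle, the orbit is principal.

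Suppose that $k_a\le2$ and $\nu_a\ne0$. Then $\Sigma\cap\hat I_a$ is a nonempty proper closed subset of $\hat I_a$, hence a single index. So the principal holonomy orbit in $\nu_a$ is umbilical. Being full, it is a hypersphere. By (\ref{desc}) we have $\Sy_{a,o}=\R f_a$. Corollary \ref{flatten} now gives an immersion $h_a$ with transitive normal holonomy and $\Sy'_{a,o}=\R h_a$.

Suppose that $k_a\le2$ and $\nu_a=0$. By Corollary \ref{flatten}, we may assume that $f_a$ is a local diffeomorphism onto an open part of a subspace. If $\dim M_a=1$, it is a line. Otherwise $\Sy_{a,o}=\spa\{f_a,g\}$ for some $g$, by (\ref{desc}). Take a constant unit normal vector $c$, and the data $Z=g\,c^\top$, $K=0$. By (\ref{tilde}), $h_a=\tilde f_a$ is a hypersurface. By (\ref{par}), its unit normal is $c-\tilde g$, so $\tilde g\in\Tr(h_a)$. The claim is proved.

The spaces $f_*T_oM_a\oplus\nu_a(o)$ are mutually orthogonal by Lemma \ref{normal}. After enlarging the ambient space, the second part of Corollary \ref{flatten} lets us assume that the $h_a$ take values in mutually orthogonal subspaces.

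\medskip\noindent{\it Step 4: conclusion.}
Let $(Z_a,K_a)$ be data of finite rank that transform $f_a$ into $h_a$. Using Lemma \ref{ext}, extend them to data for $\Sy$ whose columns vanish on the slice $\{x_a=o_a\}$. Let $f'$ be the transform of $f$ with data $(\sum_aZ_a,\sum_aK_a)$. On the axis $M_a$ this transformation restricts to the given one, so $f'_a=h_a$.

By (\ref{dg}), $f'$ is split near $o$, with the same distributions as $f$. By (\ref{dg}) and Proposition \ref{comp}, the transformation is a bijection between their spaces $\Sy_o$. So the systems on the axes of $f'$ are the $\Sy_a'$.

Theorem \ref{dec} now exhibits $f'$ and all of its system as transforms of $h=h_1\times\cdots\times h_r$ and of elements of $W_o$. Compose with the transformation of finite rank that takes $f'$ back to $f$. By Proposition \ref{comp}, this gives the required data for $f$ and the $g_i$.

If at most one factor is a line, then for $a\ne b$ one of $W_a,W_b$ is finite-dimensional. So each $K_{ab}$ in Theorem \ref{dec} has finite rank, and the last assertion follows from Proposition \ref{comp} and Remark \ref{rib}.\qed

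\begin{remark}\label{sharp}
{\em The conclusion of Theorem \ref{flat} can fail at some points. The rotation surface
$$
f(x,y)=\big(x,\ y,\ (x^2+y^2)^2,\ (x^2+y^2)^3\big)
$$
in $\R^4$ has flat normal bundle. Its principal directions are the radial and angular ones, so it has no principal coordinates around the origin. By (\ref{dg}), it is not a transform of a product of two curves there. No open part of it lies in a hyperplane or a hypersphere, so $\Tr(f)$ has dimension three modulo constants. For a transform of a surface in $\R^3$ with data in its trivial system, this dimension is at most two by Proposition \ref{direct}. Finally, principal orbits of rank at least three have dimension greater than two.}
\end{remark}

\end{document}
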